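\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\Pbar}{\overline{\mathcal{P}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ch}{\mathrm{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Henderson's character formula]
{A short proof of Henderson's character formula for
De~Concini-Procesi compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson expressed the character of $\mu_r\wr S_n$ on the cohomology of the
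minimal wonderful compactification of its hyperplane complement through a
plethystic identity. We prove this identity, for every $r\geq 2$, by computing
traces directly. The fibres of the map to projective space are read off from
the definition of the compactification, and the plethysm comes from an
orbit-stabilizer count. No nested sets, trees, species, polynomial functors or
cohomology bases are needed. The same argument gives the formula of Ginzburg
and Kapranov for $r=1$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Fix an integer $r\geq 1$, and let $\mu_r\subset\C^\times$ be the subgroup of
order $r$. To a finite set $I$ with a free $\mu_r$-action we attach the vector
space
\[ V(r,I):=\begin{cases}
\{z:I\to\C\mid z(\zeta a)=\zeta z(a)\text{ for }\zeta\in\mu_r,\ a\in I\}
&(r\geq 2),\\
\C^I/\{\text{constants}\}&(r=1),
\end{cases} \]
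and the arrangement $\CalA(r,I)$ of the hyperplanes $z(a)=z(b)$, $a\neq b$.
The group $W(r,I)$ of $\mu_r$-equivariant permutations of $I$ acts on both, by
$wz=z\circ w^{-1}$. When $I$ is $[n]_r:=\mu_r\times\{1,\dots,n\}$ we write $n$
in place of $I$. Thus $W(r,n)=\mu_r\wr S_n$ is the reflection group
$G(r,1,n)$, and $\CalA(r,n)$ is its reflection arrangement.

A \emph{flat} of an arrangement $\CalA$ in a vector space $V$ is an
intersection of some of its hyperplanes, $V$ itself included. A flat $Y\neq V$
is \emph{irreducible} if the hyperplanes containing it give an arrangement in
$V/Y$ which is not a product of two arrangements in nonzero spaces. Let $\F$
be the set of irreducible flats, and suppose that $\{0\}\in\F$, as is the case
for $\CalA(r,I)$ whenever $V(r,I)\neq 0$. Let $\M\subseteq\Pp(V)$ be the
complement of the hyperplanes. Its \emph{De Concini-Procesi compactification}
$\Mbar$ is the closure of the image of the natural map
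\[ \alpha:\M\to\prod_{Y\in\F}\Pp(V/Y). \]
It is a nonsingular projective variety \cite[\S4]{wonderful}. If $V=0$, we
take $\M$ to be empty and $\Mbar$ to be a point. For $\CalA(r,I)$ these
varieties are denoted $\M(r,I)$ and $\Mbar(r,I)$.

Lehrer \cite{lehrerone,lehrertwo} determined the character of $W(r,n)$ on the
cohomology of $\M(r,n)$. For $\Mbar(1,n)$ there is a recursion going back to
Ginzburg and Kapranov \cite{gk}. The main theorem of Henderson's paper
\cite{henderson}, Theorem \ref{mainthm} below, settles the case of
$\Mbar(r,n)$ for $r\geq 2$. His proof converts the nested-set stratification
into a sum over trees with $\mu_r$-action. It then passes from trees to
characters by extending the theory of species and polynomial functors to
wreath products, first without gradings and then with gradings and signs.
Recently Pagaria and Scognamiglio \cite{ps} gave another proof for $r\leq 2$.
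They start from the nested-set monomial basis of the cohomology
\cite{yuzvinsky,fy}, derive an inversion formula in an equivariant incidence
algebra, and describe type $B$ plethysm in terms of induced representations.

The proof given here has two short steps. First, over the open part of a flat,
the projection $\Mbar\to\Pp(V)$ is a trivial bundle whose fibre is a product of
smaller compactifications. This is seen by letting $t\to 0$ in $x+tu$. Second,
the sum of the resulting traces over the group is an average over independent,
uniformly distributed permutations. It therefore factors, and the factors are
those in the definition of plethysm. The only results we import are the
nonsingularity of $\Mbar$ and three standard facts about weights, listed in
\S2; all of them are also used in \cite{henderson}.

Both steps have antecedents. The description of the fibres is implicit in
\cite{wonderful}. The sum over flats which it yields is a case of the
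recursion of Eur, Ferroni, Matherne, Pagaria and Vecchi
\cite[Theorem 1.1]{efmpv}, which was applied to type $B$ in \cite{fpv} and
made equivariant in \cite{ps}; those proofs rest on the monomial basis. The
second step adapts P\'olya's computation of the cycle index of a wreath
product \cite{polya}. From \cite{henderson} we keep the use of free
$\mu_r$-sets and of weight polynomials. Sorting points by the coincidences
among their coordinates is the method of Getzler \cite{getzler} and
\cite[\S8]{henderson} for the open varieties. What is offered as new is the
direct route from the definition of $\Mbar$ to the character formula.

Notation is fixed in \S1, the theorems are stated in \S2, and \S3 shows the
method in a small case. The two steps occupy \S4 and \S5, and they are
combined in \S6.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles, Characteristics and Plethysm}
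A \emph{cycle} of $w\in W(r,I)$ is an orbit in $I$ of the group generated by
$w$ and $\mu_r$. The cycle through $a$ has \emph{length} $i$ and \emph{type}
$\zeta$ if $i\geq 1$ is minimal with $w^ia\in\mu_ra$, and $w^ia=\zeta a$.
As in \cite[Chapter I, Appendix B]{macdonald}, take indeterminates
$p_i(\zeta)$ of degree $i$, and let $p_w$ be the product of the $p_i(\zeta)$
over the cycles of $w$. When $r=1$ we abbreviate $p_i(1)$ to $p_i$.

Let $\Aa(r)[q]$ be the ring of formal power series in the $p_i(\zeta)$ with
coefficients in $\C[q]$. A family $\chi$ of $\C[q]$-valued class functions on
the groups $W(r,n)$ has \emph{characteristic}
\[ \ch(\chi):=\sum_n\ch_n(\chi),\qquad
\ch_n(\chi):=\frac{1}{|W(r,n)|}\sum_{w\in W(r,n)}\chi(w)\,p_w. \]
We also evaluate $\chi$ on $W(r,I)$, using any equivariant bijection
$I\cong[n]_r$.

Let $h\in\Aa(1)[q]$ have no term of degree $0$. The \emph{plethysm} of
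\cite[\S1]{henderson} consists of two substitutions:
\[ p_i(\zeta)\circ h:=h\big|_{q\to q^i,\ p_l\to p_{il}(\zeta^l)},\qquad
g\circ h:=g\big|_{p_i(\zeta)\to p_i(\zeta)\circ h}\quad(g\in\Aa(r)[q]). \]
The second substitution leaves $q$ unchanged. (The automorphism
$p_i(\zeta)\mapsto p_i(\zeta^{-1})$ commutes with $g\mapsto g\circ h$, so the
opposite convention for types would lead to the same theorems.)

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of Results}
The characters in question are recorded by the series
\begin{align*}
\CalP(r)&:=\sum_{n\geq 1}\frac{1}{|W(r,n)|}\sum_{w,s}
(-1)^s\,\tr(w,H_c^s(\M(r,n)))\,q^{s-\dim\M(r,n)}\,p_w,\\
\Pbar(r)&:=\sum_{n\geq 1}\frac{1}{|W(r,n)|}\sum_{w,s}
\tr(w,H^{2s}(\Mbar(r,n)))\,q^{s}\,p_w,
\end{align*}
where $w$ runs over $W(r,n)$ and cohomology has complex coefficients.
The following are \cite[Theorems 2.3 and 2.4]{henderson}.

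\begin{theorem}[Ginzburg-Kapranov] \label{gkthm}
The series $\Pbar(1)$ satisfies
\[ \Pbar(1)=p_1+\CalP(1)\circ\Pbar(1). \]
\end{theorem}

\begin{theorem}[Henderson] \label{mainthm}
For every $r\geq 2$,
\[ \Pbar(r)=(1+\Pbar(r))\,(\CalP(r)\circ\Pbar(1)); \]
that is, $1+\Pbar(r)=(1-\CalP(r)\circ\Pbar(1))^{-1}$ in $\Aa(r)[q]$.
\end{theorem}

For a complex variety $Z$ with an automorphism $w$ of finite order, define the
\emph{weight polynomial}
\[ E(w,Z):=\sum_{s,d}(-1)^s\,\tr(w,\gr_dH_c^s(Z))\,q^{d/2}, \]
where $\gr_d$ refers to the weight filtration. We use the following facts from
mixed Hodge theory (see \cite{peters} and \cite{dimcalehrer}).
\begin{enumerate}
\item[(W1)] If $Z'\subseteq Z$ is closed and $w$-stable, then
$E(w,Z)=E(w,Z')+E(w,Z\setminus Z')$.
\item[(W2)] The K\"unneth isomorphism respects weights. In particular,
$E(w\times w',Z\times Z')=E(w,Z)E(w',Z')$.
\item[(W3)] $H_c^s(Z)$ is pure of weight $s$ if $Z$ is nonsingular and
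projective. It is pure of weight $2(s-\dim Z)$ if $Z$ is the projective
complement of a nonempty hyperplane arrangement.
\end{enumerate}
By (W3), $\CalP(r)$ is the characteristic of $w\mapsto E(w,\M(r,n))$,
$n\geq 1$. Likewise $\Pbar(r)$ is the characteristic of
$w\mapsto E(w,\Mbar(r,n))$, $n\geq 1$, because $\Mbar(r,n)$ has no odd
cohomology. That vanishing is known from \cite{wonderful}, and is reproved in
Corollary \ref{flatcor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Example}
This section is only an illustration. The arrangement $\CalA(2,3)$ consists of
nine lines in $\Pp^2$, whose complement has weight polynomial $(q-3)(q-5)$.
The lines meet in thirteen points, with four on each line. The fibre of
$\Mbar(2,3)\to\Pp^2$ is $\Mbar(2,2)\cong\Pp^1$ over the three coordinate
points and $\Mbar(1,3)\cong\Pp^1$ over the four points $[1:\pm1:\pm1]$. Every
other fibre is a point. Adding up the pieces gives
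\begin{align*}
E(1,\Mbar(2,3))&=(q-3)(q-5)+9(q-3)+7(q+1)+6\\
&=q^2+8q+1.
\end{align*}
For a general group element only the stable pieces count. If $w$ permutes the
three coordinates cyclically, these lie over the open part and over $[1:1:1]$,
so $E(w,\Mbar(2,3))=(q^2+q)+(q+1)$. Both values agree with
\cite[\S3]{henderson}.

The exponent in $\zeta^l$ is already visible for $n=2$. The element
$w:(z_1,z_2)\mapsto(-z_2,-z_1)$ acts on the line $z_1=z_2$ by $-1$, and
exchanges the two coordinates which coincide there. Since $w^2=1$, we have
$p_w=p_2(1)=p_1(-1)\circ p_2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flats and Fibres}
Let $\CalA$ be any arrangement in $V$ with $\{0\}\in\F$, and let
$\pi:\Mbar\to\Pp(V)$ be the projection. For a nonzero flat $X$, let $\M_X$ be
the set of points of $\Pp(X)$ which lie only on the hyperplanes containing
$X$. The sets $\M_X$ partition $\Pp(V)$.

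Split $\alpha$ as $(\alpha',\alpha'')$, where $\alpha'$ collects the
components with $Y\not\supseteq X$ (among them $Y=\{0\}$) and $\alpha''$ those
with $Y\supseteq X$. Let $F_X$ be the closure of $\alpha''(\M)$.

\begin{proposition} \label{fibreprop}
Let $X$ be a nonzero flat.
\begin{enumerate}
\item The coordinate projections give an isomorphism
$\pi^{-1}(\M_X)\cong\M_X\times F_X$.
\item Write the arrangement induced in $V/X$ as a product of irreducible
arrangements in spaces $V_1,\dots,V_e$, with compactifications
$\Mbar_1,\dots,\Mbar_e$. Then $F_X=\Mbar_1\times\dots\times\Mbar_e$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The map $\alpha'$ is defined on the open set
$U=\Pp(V)\setminus\bigcup_{Y\not\supseteq X}\Pp(Y)$, which contains $\M$ and
$\M_X$. By continuity, every point of $\Mbar$ above $\ell\in U$ has the form
$(\alpha'(\ell),y)$ with $y\in F_X$. So $(\ell,y)\mapsto(\alpha'(\ell),y)$ is
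the required inverse, provided that it maps $\M_X\times F_X$ into $\Mbar$.

By density it suffices to check this for $\ell=[x]\in\M_X$ and
$y=\alpha''([u])$ with $[u]\in\M$. For small $t\neq 0$ the point $[x+tu]$ lies
in $\M$. Since $x$ belongs to every $Y\supseteq X$,
\[ \alpha([x+tu])=(\alpha'([x+tu]),\,y), \]
and this tends to $(\alpha'(\ell),y)$ as $t\to 0$.

(2) The flats containing $X$ correspond to products $\prod Y_j$ of flats
$Y_j\subseteq V_j$. Such a flat is irreducible exactly when one $Y_j$ is
irreducible and the others are the whole space. Hence $\alpha''$ is the natural
map $\M\to\prod\M_j$ followed by the product of the embeddings defining the
$\Mbar_j$. The first map has dense image, because $V\to\prod V_j$ is onto.
\end{proof}

\begin{corollary} \label{flatcor}
If $w\in GL(V)$ has finite order and preserves $\CalA$, then
\begin{equation} \label{flateqn}
E(w,\Mbar)=\sum_{X\neq 0,\ wX=X}E(w,\M_X)\,E(w,F_X).
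\end{equation}
Moreover, $\Mbar$ has no cohomology in odd degrees.
\end{corollary}
\begin{proof}
Filter $\Mbar$ by the closed sets $\bigcup_{\dim X\leq d}\pi^{-1}(\Pp(X))$.
The $d$th difference is the disjoint union of its closed subsets
$\pi^{-1}(\M_X)$, $\dim X=d$, and those moved by $w$ contribute nothing to a
trace. The isomorphism in Proposition \ref{fibreprop}(1) commutes with $w$
when $wX=X$, so (W1) and (W2) give \eqref{flateqn}.

Now take $w=1$. By (W3), Proposition \ref{fibreprop}(2) and induction on
$\dim V$, only integer powers of $q$ occur on the right of \eqref{flateqn}. On
the left, the coefficient of $q^{s/2}$ is $(-1)^s\dim H^s(\Mbar)$ by (W3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plethysm as an Average}
A \emph{pattern} is a $\mu_r$-equivariant map $f:[n]_r\to[m]_r\sqcup\{0\}$
whose image contains $[m]_r$. Here $0$ is fixed by $\mu_r$ and by $W(r,m)$.
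We write $I_c:=f^{-1}(c)$ for its fibres.

Fix $m\geq 1$ and $v\in W(r,m)$. Choose points $c_1,\dots,c_k$, one in each
cycle of $v$, and let $i_j$ and $\zeta_j$ be the length and type of the $j$th
cycle. The points
\begin{equation} \label{repeqn}
v^dc_j\qquad(1\leq j\leq k,\ 0\leq d<i_j)
\end{equation}
represent the $\mu_r$-orbits in $[m]_r$. A \emph{lift} of $v$ of degree $n$ is
a pair $(f,w)$, where $f$ is a pattern, $w\in W(r,n)$, and $fw=vf$. The last
condition says that $w(I_c)=I_{vc}$ for all $c$. A lift therefore determines
\[ w_0:=w|_{I_0}\in W(r,I_0),\qquad
\sigma_j:=\zeta_j^{-1}w^{i_j}|_{I_{c_j}}\in W(1,I_{c_j}). \]

\begin{proposition} \label{countprop}
Let $\chi$ and $\psi$ be families of $\C[q]$-valued class functions on the
groups $W(r,n)$, $n\geq 0$, and $S_n$, $n\geq 1$, respectively. Then
\[ \sum_{n\geq 1}\frac{1}{|W(r,n)|}\sum_{(f,w)}
\chi(w_0)\Bigl(\prod_{j=1}^k\psi(\sigma_j)|_{q\to q^{i_j}}\Bigr)p_w
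=\ch(\chi)\,(p_v\circ\ch(\psi)), \]
where $(f,w)$ runs over the lifts of $v$ of degree $n$.
\end{proposition}
\begin{proof}
Every cycle of $w$ outside $I_0$ meets exactly one $I_{c_j}$, and meets it in
a cycle of $\sigma_j$. For $a\in I_{c_j}$, the relation $w^da\in\mu_ra$ forces
$d=i_jl$ for some $l$. Also $w^{i_jl}a=\zeta_j^l\sigma_j^la$ lies in $\mu_ra$
exactly when $\sigma_j^la=a$, since $I_{c_j}$ meets each $\mu_r$-orbit at most
once. So an $l$-cycle of $\sigma_j$ gives a cycle of $w$ of length $i_jl$ and
type $\zeta_j^l$, and the summand equals
\begin{equation} \label{summandeqn}
\chi(w_0)p_{w_0}\prod_{j=1}^k
p_{i_j}(\zeta_j)\circ\bigl(\psi(\sigma_j)p_{\sigma_j}\bigr).
\end{equation}

In a lift, $|I_c|$ is constant along each cycle of $v$. Fix $n_0\geq 0$ and
$n_1,\dots,n_k\geq 1$, and consider the patterns with $|I_0|=rn_0$ and
$|I_c|=n_j$ on the $j$th cycle, so that $n=n_0+\sum i_jn_j$. They form a
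single $W(r,n)$-orbit, which is stable under $f\mapsto vf$. For each such $f$,
the solutions $w$ of $fw=vf$ thus form a coset of the stabilizer of $f$. Hence
there are exactly $|W(r,n)|$ lifts with these fibre sizes, and their
contribution to the left-hand side is the \emph{average} of
\eqref{summandeqn}.

For fixed $f$, we may prescribe $w$ freely on the fibres over the points
\eqref{repeqn} and extend equivariantly. So choosing $w$ means choosing $w_0$
and, for each $j$, an arbitrary chain of bijections
\[ I_{c_j}\to I_{vc_j}\to\dots\to I_{v^{i_j}c_j}=\zeta_jI_{c_j}, \]
whose composite is $\zeta_j\sigma_j$. Therefore $w_0,\sigma_1,\dots,\sigma_k$
are independent and uniformly distributed, and the average of
\eqref{summandeqn} is
\[ \ch_{n_0}(\chi)\prod_{j=1}^kp_{i_j}(\zeta_j)\circ\ch_{n_j}(\psi). \]
Summing over $n_0,\dots,n_k$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
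\section{Proof of Theorems \ref{gkthm} and \ref{mainthm}}
Suppose first that $r\geq 2$. We write out \eqref{flateqn} for $\CalA(r,n)$,
$n\geq 1$. A pattern $f$ defines the flat
\[ X_f:=\{y\circ f\mid y\in V(r,m)\}\qquad(\text{where }y(0):=0), \]
and the hyperplanes containing it are the $z(a)=z(b)$ with $f(a)=f(b)$. The
map $[y]\mapsto[y\circ f]$ identifies $\M(r,m)$ with $\M_{X_f}$. Every nonzero
$z\in V(r,n)$ factors as $y\circ f$, with $y$ an equivariant bijection from
some $[m]_r$ onto the set of nonzero values of $z$. So every nonzero flat is
an $X_f$ with $m\geq 1$.

The flat $X_f$ determines $I_0$ and the partition into fibres. Hence the
patterns defining it are the $|W(r,m)|$ distinct maps $vf$, $v\in W(r,m)$. In
particular, $w$ stabilizes $X_f$ if and only if $(f,w)$ is a lift of some $v$,
which is then unique. In that case $w(y\circ f)=(vy)\circ f$, so
\begin{equation} \label{baseeqn}
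E(w,\M_{X_f})=E(v,\M(r,m)).
\end{equation}

Restricting functions to $I_0$ and to the fibres over the points
\eqref{repeqn} gives
\[ V(r,n)/X_f\cong V(r,I_0)\times\prod_{j=1}^k\prod_{d=0}^{i_j-1}
V(1,I_{v^dc_j}), \]
and the induced arrangement is the product of the standard arrangements in the
factors. Each factor is irreducible or zero, and in the latter case its
compactification is a point. By Proposition \ref{fibreprop}(2),
\[ F_{X_f}=\Mbar(r,I_0)\times\prod_{j=1}^k\prod_{d=0}^{i_j-1}
\Mbar(1,I_{v^dc_j}). \]
Here $w$ acts on the first factor by $w_0$, and for each $j$ it permutes the
$i_j$ factors cyclically. Its power $w^{i_j}$ acts on $V(1,I_{c_j})$ as
$\sigma_j$ times the scalar $\zeta_j^{-1}$, hence on $\Mbar(1,I_{c_j})$ as
$\sigma_j$.

Use $w$ to identify these $i=i_j$ factors with the first of them, and let $H$
be its cohomology. By Corollary \ref{flatcor}, $H$ lies in even degrees, so
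$w$ acts on $H^{\otimes i}$ without signs:
\[ b_1\otimes\dots\otimes b_i\mapsto
\sigma_jb_i\otimes b_1\otimes\dots\otimes b_{i-1}. \]
In a homogeneous basis, only the tensors $b\otimes\dots\otimes b$ contribute
to the trace. The graded trace is therefore that of $\sigma_j$ on $H$, with
$q$ replaced by $q^i$. Let $\chi$ and $\psi$ be the families
$E(\,\cdot\,,\Mbar(r,n))$, $n\geq 0$, and $E(\,\cdot\,,\Mbar(1,n))$,
$n\geq 1$. We have shown that
\begin{equation} \label{fibreeqn}
E(w,F_{X_f})=\chi(w_0)\prod_{j=1}^k\psi(\sigma_j)|_{q\to q^{i_j}}.
\end{equation}

Substitute \eqref{baseeqn} and \eqref{fibreeqn} into \eqref{flateqn}, giving
each pattern the weight $1/|W(r,m)|$. Multiply by $p_w/|W(r,n)|$, and sum over
$w$ and $n\geq 1$. Since $\ch(\chi)=1+\Pbar(r)$ and $\ch(\psi)=\Pbar(1)$,
Proposition \ref{countprop} yields
\begin{align*}
\Pbar(r)&=\sum_{m\geq 1}\frac{1}{|W(r,m)|}\sum_{v\in W(r,m)}
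E(v,\M(r,m))\,(1+\Pbar(r))\,(p_v\circ\Pbar(1))\\
&=(1+\Pbar(r))\,(\CalP(r)\circ\Pbar(1)).
\end{align*}
This proves Theorem \ref{mainthm}.

For $r=1$ and $n\geq 2$, the nonzero flats are the $X_f$ with $I_0=\emptyset$
and $m\geq 2$, and the computation is the same with the factor for $I_0$
omitted. Accordingly, take $\chi$ to be $1$ on the trivial group $W(1,0)$ and
$0$ on the others, so that $\ch(\chi)=1$. The sum over $n\geq 2$ on the left
is $\Pbar(1)-p_1$. The sum over $m\geq 2$ on the right is
$\CalP(1)\circ\Pbar(1)$, because $\M(1,1)$ is empty. This proves Theorem
\ref{gkthm}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
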